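\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\numberwithin{thm}{section} \numberwithin{equation}{section}

\newcommand{\Spec}{{\rm Spec\,}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}

\begin{document}

\title[Dense orbits and periodic points]{Dense orbits and periodic points in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

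\begin{abstract}
Over an algebraically closed field of characteristic $p>0$ which is
transcendental over $\F_p$, we show that the dense orbit conjecture of
Ghioca and Saleh holds for every coordinatewise polynomial self-map of
$\A^N$, and for every rational self-map of a variety having a periodic
point with multiplicatively independent multipliers. This extends to
characteristic $p$, in all dimensions, the theorems of Medvedev--Scanlon
and of Amerik--Bogomolov--Rovinsky.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of finite transcendence degree
$d\ge 1$ over $\F_p$, and let $f:X\dashrightarrow X$ be a dominant
rational self-map of an irreducible variety over $K$. In \cite{GS1},
Ghioca and Saleh conjecture that one of the following statements holds.
\begin{itemize}
\item[(A)] Some $x\in X(K)$ has a well-defined, Zariski dense orbit.
\item[(B)] Some non-constant rational function $u$ satisfies $u\circ f=u$.
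\item[(C)] There are a variety $Y$ of dimension $>d$ defined over a finite
field, with Frobenius endomorphism $F$, a dominant rational map
$\tau:X\dashrightarrow Y$ and $m,r\ge1$ with $\tau\circ f^m=F^r\circ\tau$.
\end{itemize}
This is the characteristic $p$ form of the Zariski dense orbit conjecture.
They prove it for regular self-maps of tori \cite{GS1}, and for certain
self-maps of other commutative algebraic groups \cite{GS2}, \cite{GS3}.
Xie \cite{X2} obtains results for automorphisms of projective surfaces, and
for maps defined over $\bar\F_p$ when $d\ge\dim X$. Over uncountable fields,
(A) or (B) always holds \cite{BeGR}. In this note we settle the conjecture,
for all $d\ge1$ and in all dimensions, in the following cases
(see Theorem~\ref{thm:final}).
\begin{itemize}
\item[(i)] $f$ has a periodic point whose multipliers are multiplicatively
independent.
\item[(ii)] $X=\A^N$ and $f=g_1\times\cdots\times g_N$, for arbitrary
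non-constant polynomials $g_i$, separable or not.
\item[(iii)] $X=(\PP^1)^N$ and $f=g_1\times\cdots\times g_N$, for rational
functions $g_i$ none of which is strictly postcritically finite.
\end{itemize}
To our knowledge all three were open. We do not prove the conjecture in
general (see Remark~\ref{rmk:left}).

In characteristic $0$, the counterpart of (i) is a theorem of Amerik,
Bogomolov and Rovinsky \cite{ABR}, who linearize $f$ over a $p$-adic field.
Over local fields of characteristic $p$, linearization fails already in
dimension one \cite{Li}.

The counterpart of (ii) is a theorem of Medvedev and Scanlon \cite{MS}. It
rests on their classification of invariant subvarieties, and thus on
Ritt's theory of polynomial decomposition, which breaks down under wild
ramification. Xie \cite{X1} extended it to $(\PP^1)^N$.

Case (i) is treated in Section~2. In place of a linearization we use the
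iterates $f^{p^k}$. In suitable coordinates, they displace a point in
directions which span the tangent space (Theorem~\ref{thm:analytic}).
Cases (ii) and (iii) are treated in Section~3, one coordinate at a time and
with no classification. The main step is Theorem~\ref{thm:key}: an orbit
which specializes to a critical cycle cannot be algebraic over an orbit
which specializes to a cycle along which the map is \'etale up to
homeomorphism. Cycles of the second kind are provided by a theorem of
Hrushovski. The idea of starting an orbit above such a cycle is due to
Amerik \cite{Am}. The idea of prescribing its behavior at several places at
once is taken from Xie \cite{X1}.

\section{Non-resonant periodic points}

We say that $x$ has a \emph{dense orbit} if $f$ is defined at $f^n(x)$ for
all $n\ge0$, and these points are Zariski dense. The orbit under $f^n$ is
then dense for every $n\ge1$. Indeed, one of the $n$ sets
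$\{f^{j+nk}(x)\}_{k\ge0}$ is dense, and $f$ is dominant, so all of them are.

Throughout, $K_0\subset K$ is an infinite finitely generated field over
which the data are defined, $\bar K_0$ is its algebraic closure in $K$, and
$S=\Spec A$ is a smooth affine $\F_p$-variety with function field $K_0$.
We shrink $S$ freely. The order of vanishing at a closed point $s\in S$ is
a discrete valuation $v_s$ of $K_0$. Distinct points give inequivalent
valuations. We write $C_s$ for the completion of an algebraic closure of the
$v_s$-adic completion of $K_0$, and we fix an embedding
$\bar K_0\subset C_s$. Its image is dense.

\begin{defn}\label{defn:nonres}
A point $o\in X(K)$ is a \emph{non-resonant periodic point} if $X$ is
smooth at $o$, the orbit of $o$ is well-defined and has some period $n$,
and the eigenvalues $\lambda_1,\ldots,\lambda_N$, $N=\dim X$, of the
differential of $f^n$ at $o$ are non-zero and multiplicatively independent.
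\end{defn}

We want to find dense orbits near such a point. This rests on an analytic
statement. Let $C$ be a complete algebraically closed non-archimedean field
of characteristic $p$. Set
$$\T=\{y\in C^N\mid |y_1|=\cdots=|y_N|=1\},\qquad
\sA=C\langle x_1^{\pm1},\ldots,x_N^{\pm1}\rangle .$$
So $\sA$ is the affinoid algebra of $\T$. It is a noetherian domain, and the
monomials $x^I$, $I\in\Z^N$, form an orthonormal basis for the Gauss norm.

\begin{thm}\label{thm:analytic}
Let $\lambda_1,\ldots,\lambda_N$ be elements of absolute value $1$ of a
discretely valued subfield of $C$. Assume that there are linearly
independent $I_1,\ldots,I_N\in\Z^N$ and $\varpi\in C$, $0<|\varpi|<1$, with
$$\lambda^{I_i}=1+\varpi a_i,\qquad |a_i|=1,$$
where the residue classes $\bar a_1,\ldots,\bar a_N$ are linearly
independent over $\F_p$. Let $f:\T\to\T$ have coordinates
$\lambda_ix_i+h_i$, with $h_i\in\sA$ and $\|h_i\|<|\varpi|$. Then no non-zero
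element of $\sA$ vanishes on an orbit of $f$.
\end{thm}

\begin{proof}
Put $\epsilon=\max\|h_i\|$. Let $\Delta=f^*-1$, a $C$-linear operator on
$\sA$, and let $\Delta_0$ be the diagonal operator
$x^I\mapsto(\lambda^I-1)x^I$. For $I=(n_1,\ldots,n_N)$ one has
$$f^*x^I=\lambda^Ix^I\prod_i\Big(1+\frac{h_i}{\lambda_ix_i}\Big)^{n_i},$$
so $\|\Delta-\Delta_0\|\le\epsilon$. In characteristic $p$ we have the usual
identity
\begin{equation}\label{eq:frob}
(f^{p^k})^*-1=\Delta^{p^k}.
\end{equation}

We first construct $z_1,\ldots,z_N\in\sA$ such that
\begin{equation}\label{eq:z}
\|\Delta^mz_i-(\varpi a_i)^mx^{I_i}\|<|\varpi|^m\qquad\text{for all }m\ge0 .
\end{equation}
Write $\sA=\sA_0\oplus\sA_1$. Here $\sA_0$ is the closed span of the $x^I$
with $|\lambda^I-1|\le|\varpi|$, and $\sA_1$ is the closed span of the other
monomials. By discreteness there is $\rho>|\varpi|$ with
$|\lambda^I-1|\ge\rho$ for all $x^I\in\sA_1$. Let
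$\Delta_{ab}:\sA_b\to\sA_a$ be the blocks of $\Delta$. Then $\Delta_{11}$ is
invertible, and
$$\|\Delta_{00}\|\le|\varpi|,\qquad
\|\Delta_{01}\|,\ \|\Delta_{10}\|\le\epsilon,\qquad
\|\Delta_{11}^{-1}\|\le\rho^{-1}.$$
On the operators $L:\sA_0\to\sA_1$ of norm $\le1$, consider the map
$$L\mapsto\Delta_{11}^{-1}\big(L(\Delta_{00}+\Delta_{01}L)-\Delta_{10}\big).$$
Its values have norm $\le|\varpi|/\rho<1$, and it is Lipschitz with constant
$|\varpi|/\rho$. Let $L$ be its fixed point, and put
$D=\Delta_{00}+\Delta_{01}L$. The fixed point equation says that
$\Delta(a+La)=Da+LDa$ for $a\in\sA_0$. On $\sA_0$ we have
$\|D-\Delta_0\|\le\epsilon<|\varpi|$ and $\|\Delta_0\|\le|\varpi|$, hence
$\|D^m-\Delta_0^m\|<|\varpi|^m$. As $\|L\|<1$, the functions
$z_i=x^{I_i}+Lx^{I_i}$ satisfy \eqref{eq:z}.

By \eqref{eq:z} for $m=0$, the $z_i$ define a morphism $z:\T\to\T$ whose
reduction is the isogeny $(x^{I_1},\ldots,x^{I_N})$ of $\G_m^N$. A
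homomorphism of affinoid algebras with finite reduction is finite
\cite[6.3.5, Theorem~1]{BoGR}. So $z^*:\sA\to\sA$ is finite.

Let $O$ be an orbit of $f$, and let $J\subsetneq\sA$ be the ideal of
functions vanishing on $z(O)$. We show that $J$ is stable under the partial
derivatives $\partial_i$. Take $G\in J$ with $\|G\|\le1$, and $y\in O$. Set
$\delta^{(k)}=z(f^{p^k}y)-z(y)$. By \eqref{eq:frob} and \eqref{eq:z},
$$\delta^{(k)}_i=\varpi^{p^k}\big(a_i^{p^k}y^{I_i}+\eta_{ik}\big),\qquad
|\eta_{ik}|<1 .$$
Since $G$ vanishes at $z(y)$ and at $z(y)+\delta^{(k)}$, Taylor's formula
gives
$$\Big|\sum_i(\partial_iG)(z(y))\,\delta_i^{(k)}\Big|\le|\varpi|^{2p^k}.$$
Suppose that the numbers $y^{I_i}(\partial_iG)(z(y))$ are not all zero.
Divide them by one of largest absolute value, and let $\bar c_i$ be the
residue classes of the quotients. We obtain
$$\sum_i\bar c_i\,\bar a_i^{\,p^k}=0\qquad\text{for all large }k.$$
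For $N$ consecutive values of $k$, the matrix $(\bar a_i^{\,p^k})$ is a Moore
matrix. It is invertible, because the $\bar a_i$ are independent over $\F_p$.
So all $\bar c_i$ vanish, a contradiction. Thus $\partial_iG\in J$.

It follows that $J$ is the sum of its intersections with the $p^N$ common
eigenspaces of the operators $x_i\partial_i$. As $C$ is perfect, an element
of such an eigenspace has the form $x^IG^p$. If it lies in $J$, so does $G$.
Hence $J=J^2$, and $J=0$ since $\sA$ is a noetherian domain.

Finally, let $H\in\sA$ be non-zero and vanish on $O$. An integral equation
of minimal degree for $H$ over $z^*\sA$ has a non-zero constant term $z^*G$.
This term vanishes on $O$, which contradicts $J=0$.
\end{proof}

The hypothesis on the multipliers is supplied by the next lemma.

\begin{lem}\label{lem:place}
Let $\lambda_1,\ldots,\lambda_N\in K_0^\times$ be multiplicatively
independent. There are a closed point $s\in S$ and $m\ge1$ such that
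$\lambda_1^m,\ldots,\lambda_N^m$ satisfy the hypothesis of
Theorem~\ref{thm:analytic} in $C_s$.
\end{lem}

\begin{proof}
We may assume $\lambda_i\in A^\times$. Let $\Gamma$ be the group they
generate. Let $\Gamma'$ be the group of $\gamma\in K_0^\times$ with
$\gamma^{p^j}\in\Gamma$ for some $j$. As $A$ is normal, $\Gamma'$ lies in the
finitely generated group $A^\times$. It is torsion free of rank $N$. Choose a
basis $\mu_1,\ldots,\mu_N$ of it, and $j\ge0$ such that
$\mu_i^{p^j}=\lambda^{I_i}$ for all $i$. The $I_i$ are linearly independent.

The forms $d\mu_i/\mu_i$ are independent over $\F_p$. Indeed, if
$\sum n_i\,d\mu_i/\mu_i=0$, then $\prod\mu_i^{n_i}$ has a $p$-th root in $K_0$.
This root lies in $\Gamma'$, so $p$ divides all $n_i$. Choose $s$ at which
none of the finitely many non-trivial $\F_p$-combinations of these forms
vanishes, and put $m=\#k(s)-1$. Then $\mu_i^m-1\in\fm_s$, and its class in
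$\fm_s/\fm_s^2=\Omega^1_S\otimes k(s)$ is $m\,d\mu_i/\mu_i$. So every
non-trivial $\F_p$-combination of the $\mu_i^m-1$ has valuation exactly $1$.
For a uniformizer $\pi$ of $v_s$, we thus have $\mu_i^m=1+\pi b_i$ with the
$\bar b_i$ independent over $\F_p$. Take $\varpi=\pi^{p^j}$ and
$a_i=b_i^{p^j}$.
\end{proof}

\begin{thm}\label{thm:nonres}
Assume that $f$ has a non-resonant periodic point $o$. Let $K_0$ be such
that $X$, $f$, $o$ and the $\lambda_i$ are defined over it. Then there are a
closed point $s\in S$ and a non-empty open set $\Omega$ of smooth points of
$X(C_s)$, all of which have a dense orbit. In particular, $f$ satisfies
{\rm(A)}.
\end{thm}

\begin{proof}
Let $n$ be the period of $o$, and take $s,m$ as in Lemma~\ref{lem:place}. The
$\lambda_i$ are distinct, so there are local parameters at $o$, defined over
$K_0$, which diagonalize the differential of $f^n$. Let $W$ be an affine
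neighborhood of $o$ on which they are \'etale, and on which the first $nm$
steps of the orbit are defined. They identify a neighborhood of $o$ in
$W(C_s)$ with a polydisc. We shrink this polydisc and rescale it to have
radius $1$. Then $f^{nm}$ has coordinates $\lambda_i^mx_i+h_i$, where the
$h_i$ are power series of order $\ge2$, of norm as small as we wish.

A non-zero regular function on $W$ has a non-zero Taylor series at $o$, so
it restricts to a non-zero element of $\sA$. By Theorem~\ref{thm:analytic},
we may take $\Omega=\T$. The points of $\T$ with coordinates in $\bar K_0$
belong to $X(\bar K_0)\subset X(K)$.
\end{proof}

\section{Products with self-maps of the line}

Write a non-constant $g\in K(z)$ as $g=h(z^q)$, with $q$ a power of $p$ and
$h$ separable. So $q$ is the inseparable degree of $g$. A point of $\PP^1$ is
\emph{critical} if the local degree of $g$ at it exceeds $q$. We call $g$
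\emph{radicial} if $\deg h=1$. We call it \emph{strictly postcritically
finite} if it is not radicial, and every critical point is preperiodic but
not periodic. A polynomial is never strictly postcritically finite: if it
is not radicial, then $\infty$ is a fixed critical point. The goal of this
section is the following result.

\begin{thm}\label{thm:product}
Let $f_0:X_0\dashrightarrow X_0$ be either
\begin{itemize}
\item[(a)] a dominant rational map with a non-resonant periodic point, or
\item[(b)] a product, possibly empty, of radicial self-maps of $\PP^1$, which
has a dense orbit.
\end{itemize}
Let $g_1,\ldots,g_m\in K(z)$ be non-constant, and neither radicial nor
strictly postcritically finite. Then $f_0\times g_1\times\cdots\times g_m$ has
a dense orbit.
\end{thm}

We begin with the two kinds of specialization which the proof plays against
each other. Let $R$ be a discrete valuation ring with fraction field
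$K_1\subset K$, over which $X$ and $f$ are defined.

\begin{defn}\label{defn:good}
A point $x\in X(K_1)$ is \emph{good for $R$} if there are
\begin{itemize}
\item[(1)] a smooth $R$-scheme $\sV$ whose generic fiber is open in $X$, and
an open subscheme $\sV'\subset\sV$ with $x\in\sV'(R)$,
\item[(2)] an $R$-morphism $\phi:\sV'\to\sV$ which extends an iterate of $f$,
fixes the reduction $\bar x$ of $x$, and is a composite of \'etale morphisms
and finite universal homeomorphisms of $R$-schemes.
\end{itemize}
\end{defn}

This property is preserved under passing to iterates, to products, and to a
discrete valuation ring dominating $R$. Good points exist by the following
theorem.

\begin{thm}[Hrushovski {\cite[Corollary~1.2]{H}}, see also \cite{Va}]
\label{thm:H}
Let $Y$ be a geometrically irreducible variety over a finite field, with
Frobenius endomorphism $F$. Let $\Gamma$ be an irreducible locally closed
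subvariety of $(Y\times Y)_{\bar\F_p}$ which dominates both factors. Then
$(y,F^r(y))\in\Gamma$ for some $y\in Y(\bar\F_p)$ and some $r\ge1$.
\end{thm}

\begin{prop}\label{prop:good}
Let $f:X\dashrightarrow X$ be dominant and defined over $K_0$. After shrinking
$S$, there is for every closed point $s\in S$ a non-empty open set $\Omega$ of
smooth points of $X(C_s)$ with the following property. If $K_1/K_0$ is
finite, and a $K_0$-embedding $K_1\to C_s$ sends $x\in X(K_1)$ into $\Omega$,
then $x$ is good for the induced valuation ring of $K_1$.
\end{prop}

\begin{proof}
The extension $K_0(X)/f^*K_0(X)$ is a purely inseparable extension of a
separable one. So there are smooth dense open sets $V'\subset V\subset X$
such that $f:V'\to V$ is a finite universal homeomorphism followed by an
\'etale morphism. After shrinking $S$, this spreads out to a morphism
$\sV'\to\sV$ of the same type, between smooth $S$-schemes with geometrically
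irreducible fibers.

Apply Theorem~\ref{thm:H} to the graph of $f_s$ in $\sV'_s\times\sV'_s$. We
find $y\in\sV'_s(\bar\F_p)$ with $f_s(y)=F^r(y)$. As in \cite{Fa} and
\cite[proof of Theorem~3.4]{ES}, $f_s$ commutes with $F$, so
$f_s^k(y)=F^{rk}(y)$ for all $k$. Thus $y$ is periodic and its orbit stays in
$\sV'_s$. Let $\Omega$ be the set of points of $\sV(\sO_{C_s})$ which reduce to
$y$. It is open, and it is non-empty by smoothness. For $\phi$ we take the
iterate given by the period of $y$.
\end{proof}

We shall use heights on finitely generated fields. Choose a normal
projective compactification of $S$. For $a\in K_0$, let ${\rm ht}(a)$ be the
degree of the polar divisor of $a$, and put ${\rm ht}(\infty)=0$. The field
of constants is finite, so there are only finitely many points of bounded
height. For $g\in K_0(z)$ one has ${\rm ht}(g(a))=\deg(g)\,{\rm ht}(a)+O(1)$.
Consequently, if $\deg g\ge2$, then $g$ has finitely many preperiodic points
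in $\PP^1(K_0)$, and the height grows exponentially along every other orbit.

\begin{lem}\label{lem:crit}
Let $g\in K_0(z)$ be neither radicial nor strictly postcritically finite, of
inseparable degree $q$, with all critical points defined over $K_0$. Then
every dense open subset of $S$ contains a closed point $s$ at which $g$ has
good reduction $g_s$, and such that $g_s$ has a periodic point of local degree
$>q$.
\end{lem}

\begin{proof}
Choose a critical point $c$ which is periodic or has an infinite orbit.
Changing the coordinate and shrinking $S$, we assume that $S$ lies in the
given open set, that $c=\infty$, and that $g$ has good reduction over $S$.
Local degrees do not drop under specialization. So it is enough to make $c$
periodic modulo some $s$. If this is impossible, then $c$ has an infinite
orbit, and $c_n=g^n(c)$ lies in $A$ for all $n\ge1$.

Fix one of the finitely many prime divisors at infinity of $S$. Let $\delta$
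be the chordal distance over the corresponding complete algebraically closed
field. We claim that $-\log\delta(c_n,c)=O(n)$. The argument is the one used
over $\mathbb C$ by Przytycki \cite{Pr}. The map $g$ is Lipschitz, and its
derivative vanishes at $c$. So there is $\Lambda\ge1$ with
$$\delta(g^n(z),c_n)\le\Lambda^n\delta(z,c)^2\qquad\text{for all }z
\text{ and all }n\ge1 .$$
The claim is clear unless $\delta(c_n,c)\le\epsilon:=\Lambda^{-n}/2$ for some
$n\ge1$. In that case $g^n$ maps the closed disc of radius $\epsilon$ around
$c$ into a subdisc of radius $\epsilon/2$. It is a contraction there, by the
Schwarz lemma. So the orbit of $c$ converges to a cycle. As $c$ is not
periodic, it does not belong to this cycle, and $c_k\ne c$ for $k\ge1$. Thus
$\delta(c_k,c)$ is bounded below, and the claim holds again.

Summing over the divisors at infinity gives ${\rm ht}(c_n)=O(n)$. This
contradicts the exponential growth.
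\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
In case (b), each factor of $f_0$ is conjugate to $z\mapsto\lambda z$, to
$z\mapsto z+1$ or, by Lang's theorem for $PGL_2$, to $z\mapsto z^q$. We use
these coordinates and choose a point $x_0$ with dense orbit. Its coordinates
are finite, since $\infty$ is fixed.

Take $K_0$ large enough for all the data, including the critical points of
the $g_i$. In case (a), let $s_0$ and $\Omega_0\subset X_0(C_{s_0})$ be given by
Theorem~\ref{thm:nonres}, and shrink $S$ so as to exclude $s_0$. In case (b),
shrink $S$ so that the coordinates of $x_0$ lie in $A$ and the $\lambda$ lie in
$A^\times$. Shrink $S$ further so that Proposition~\ref{prop:good} applies to
$f_0$ and to each $g_j$. By Lemma~\ref{lem:crit} there are distinct closed
points $s_1,\ldots,s_m\in S$ such that $g_i$ has good reduction at $s_i$, with a
periodic point $\gamma_i$ whose local degree exceeds the inseparable degree of
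$g_i$.

We next find a finite extension $K_1/K_0$, embeddings $K_1\to C_{s_i}$ with
valuation rings $R_i\subset K_1$, and a point $x_0\in X_0(K_1)$ with dense
orbit which is good for $R_1,\ldots,R_m$.

In case (b) the given $x_0$ works. Indeed, $f_0$ is a finite universal
homeomorphism of an affine space over $A$, and it permutes the points over
the finite field $k(s_i)$.

In case (a), let $\Omega_i\subset X_0(C_{s_i})$, $1\le i\le m$, be given by
Proposition~\ref{prop:good}. Choose a finite \'etale map $\rho:W\to W'$ between
dense open subsets of $X_0$ and of $\A^N$. The sets $\rho(\Omega_i\cap W)$,
$0\le i\le m$, are open and non-empty. So each of them has a point over some
fixed finite extension $K'$ of $K_0$. The field $K'$ is Hilbertian
\cite[Chapter~13]{FJ}, and Hilbert sets are dense for weak approximation at
finitely many inequivalent absolute values \cite[Lemma~3.4]{Ge}. Hence some
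$a\in W'(K')$ lies in all these sets and has a fiber
$\rho^{-1}(a)=\Spec K_1$ with $K_1$ a field. Let $x_0\in W(K_1)$ be the
tautological point. A point of $\Omega_i$ above $a$ is an embedding
$K_1\to C_{s_i}$ sending $x_0$ into $\Omega_i$. Thus $x_0$ is as required.

We now choose $b_j\in\PP^1(K_1)$, for $1\le j\le m$, such that
\begin{itemize}
\item[(1)] $b_j$ reduces to $\gamma_j$ modulo the maximal ideal of $R_j$,
\item[(2)] $b_j$ is good for $R_i$, with respect to $g_j$, for all $i\ne j$,
\item[(3)] $b_j$ has an infinite orbit under $g_j$.
\end{itemize}
By Proposition~\ref{prop:good}, (1) and (2) follow from one non-empty open
condition in each $\PP^1(C_{s_i})$. After enlarging $K_1$ and extending the
embeddings, weak approximation yields infinitely many solutions. All but
finitely many of them satisfy (3).

For each $i$, the point $(x_0,b_1,\ldots,b_{i-1})$ is good for $R_i$. If it has
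a dense orbit, so has $(x_0,b_1,\ldots,b_i)$, by Theorem~\ref{thm:key} below.
We conclude by induction.
\end{proof}

\begin{thm}\label{thm:key}
Let $x\in X(K_1)$ be good for $R$ and have a dense orbit under $f$. Let
$g\in K_1(z)$ have inseparable degree $q$ and good reduction $\bar g$ over $R$.
Let $b\in\PP^1(K_1)$ have an infinite orbit. Assume that its reduction $\bar b$
is a periodic point of $\bar g$ of local degree $>q$. Then $(x,b)$ has a dense
orbit under $f\times g$.
\end{thm}

\begin{proof}
Replacing $f$ and $g$ by a common iterate, we assume that the morphism $\phi$
of Definition~\ref{defn:good} extends $f$, and that $\bar g$ fixes $\bar b$.
Enlarging $K_1$ and $R$, we assume that the fixed points of $g$ and their
preimages are rational. Let $\fm=(\pi)$ be the maximal ideal of $R$. The point
$\bar b$ lifts to a fixed point of $g$, which we move to $0$ by an element of
$PGL_2(R)$. Then
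\begin{equation}\label{eq:PQ}
g=P/Q,\quad P,Q\in R[z],\quad Q(0)\in R^\times,\quad P(0)=0,\quad P'(0)\in\fm .
\end{equation}
Counted with multiplicities, $P$ has more than $q$ roots in $\fm$. So one of
the following holds:
\begin{itemize}
\item[($\alpha$)] $g$ vanishes at $0$ to order $e>q$;
\item[($\beta$)] $P(c)=0$ for some non-zero $c\in\fm$.
\end{itemize}

Let $B$ be the henselization of the local ring of $\sV$ at $\bar x$. It is a
regular local ring, and its fraction field $\Phi$ is algebraic over $K_1(X)$.
The point $\bar x$ and its images under the factors of $\phi$ are rational
over $R/\fm$. Therefore the \'etale factors induce isomorphisms of
henselizations, and the other factors induce finite universal homeomorphisms.
So $\phi$ induces a finite injective $R$-algebra homomorphism
$\sigma:B\to B$, and $\Phi$ is purely inseparable over $\sigma(\Phi)$. We extend
$\sigma$ to an automorphism of an algebraic closure $\bar\Phi$. On
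$\PP^1(\bar\Phi)$ it commutes with $g$.

\begin{claim}\label{claim:integral}
Let $u\in\bar\Phi^\times$ satisfy $\sigma^n(u)=g^n(u)$ for some $n\ge1$. Then
$1/u$ is integral over $B$.
\end{claim}

\begin{proof}
We may replace $(\sigma,g)$ by $(\sigma^n,g^n)$. We may also raise $u$ and the
coefficients of $g$ to the same power of $p$. Both operations preserve
\eqref{eq:PQ} and the alternative ($\alpha$) or ($\beta$). So we assume that
$\sigma(u)=g(u)$, and that $E=\Phi(u)$ is separable over $\Phi$.

We have $\sigma(E)\subset E$. The separable extension $\sigma(E)$ of
$\sigma(\Phi)$ is linearly disjoint from $\Phi$. Comparing degrees gives
$E=\Phi\cdot\sigma(E)$. Hence $E$ is finite and purely inseparable over
$\sigma(E)$. Let $B'$ be the integral closure of $B$ in $E$. It is a normal
domain, finite over $B$, and
$(B')^{p^a}\subset\sigma(B')\subset B'$ for some $a$. Thus
$\fp\mapsto\sigma^{-1}(\fp)$ is a homeomorphism of $\Spec B'$. It permutes the
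primes of height one. If $w_\fp$ denotes the normalized valuation of such a
prime, then $w_\fp\circ\sigma$ is a positive multiple of $w_{\sigma^{-1}(\fp)}$.

Suppose that $1/u\notin B'$. Then the set $\Sigma$ of height one primes with
$w_\fp(u)>0$ is finite and non-empty. For $\fp\in\Sigma$, \eqref{eq:PQ} gives
$w_\fp(\sigma u)>0$, that is $\sigma^{-1}(\fp)\in\Sigma$. So $\Sigma$ is permuted,
and for every height one prime
\begin{equation}\label{eq:perm}
w_\fp(\sigma u)>0\quad\Longleftrightarrow\quad\fp\in\Sigma .
\end{equation}

Let $\fp\in\Sigma$ have period $j$, and write $w=w_\fp$. Then $w\circ\sigma^j$ is
a multiple of $w$. If $w(\pi)>0$, then $w\circ\sigma^j=w$, because
$\sigma(\pi)=\pi$. But in this case \eqref{eq:PQ} gives
$w(u)<w(\sigma u)<\cdots<w(\sigma^ju)$, a contradiction. Hence
\begin{equation}\label{eq:horizontal}
w_\fp\text{ is trivial on }K_1\text{ for all }\fp\in\Sigma .
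\end{equation}
In particular, $u$ is transcendental over $K_1$.

Assume ($\alpha$), and let $k$ be a multiple of $j$. By \eqref{eq:horizontal},
$w(\sigma^ku)=e^kw(u)$. So $w\circ\sigma^k=e^kw$, and the values of $w$ on
$\sigma^k(E)^\times$ are divisible by $e^k$. Now $g^k$ has inseparable degree
$q^k$, so $u^{q^k}$ is separable over $K_1(g^k(u))\subset\sigma^k(E)$. As $E$ is
purely inseparable over $\sigma^k(E)$, we get $u^{q^k}\in\sigma^k(E)$. Thus $e^k$
divides the positive integer $q^kw(u)$. This is false for large $k$.

Assume ($\beta$). We have $u\ne c$, since $g(u)=\sigma(u)\ne0$. Put
$y=1/(u-c)$. If $y\in B'$, then $uy=1+cy$ is a unit of $B'$, because $c$ lies in
the Jacobson radical. This is impossible, as $w(uy)>0$. So there is a height
one prime $\fp'$ with $w_{\fp'}(u-c)>0$. Since $P(c)=0$ and $Q(c)\in R^\times$,
we get $w_{\fp'}(\sigma u)>0$. By \eqref{eq:perm}, $\fp'\in\Sigma$. Then
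$w_{\fp'}(c)>0$, which contradicts \eqref{eq:horizontal}.
\end{proof}

Write $(x_k,b_k)=(f^k(x),g^k(b))$. Suppose that the closure $Z$ of these points
in $X\times\PP^1$ is a proper subset. It is defined over $K_1$. Let
$\eta\in X(\bar\Phi)$ be the generic point. The fiber
$$M=\{u\in\PP^1(\bar\Phi)\mid(\eta,u)\in Z(\bar\Phi)\}$$
is finite. If $u\in M$, then $(f(\eta),g(u))=(\sigma(\eta),g(u))$ lies in
$Z(\bar\Phi)$. Hence $\theta=\sigma^{-1}\circ g$ maps $M$ to itself.

For $u\in M$, let $Y_u$ be the closure of its image in $\PP^1_B$. The
endomorphism $\psi=(\Spec\sigma)\times g$ of $\PP^1_B=\Spec B\times_R\PP^1_R$ maps
$Y_u$ into $Y_{\theta(u)}$. Every $x_k$ reduces to $\bar x$. So $(x_k,b_k)$ defines
a point $\xi_k$ of $\PP^1_B$ with values in the henselization of $R$, and
$\psi(\xi_k)=\xi_{k+1}$.

Since the orbit of $x$ is dense, some $(x_k,b_k)$ lies on a component of $Z$
which dominates $X$. As $\Spec B\to\sV$ is flat, going down shows that $\xi_k$
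lies in $Y_u$ for some $u\in M$. Applying a power of $\psi$, we may assume that
$u$ is periodic under $\theta$. If $u=0$, then $b_k=0$, whereas $b$ has an
infinite orbit. Otherwise $u=\infty$, or $1/u$ is integral over $B$ by
Claim~\ref{claim:integral}. In both cases $Y_u$ is disjoint from the zero
section of $\PP^1_B$. This is impossible, because $b_k$ reduces to $0$.
Theorem~\ref{thm:key} is proved, and with it Theorem~\ref{thm:product}.
\end{proof}

\begin{thm}\label{thm:final}
Let $K$ be an algebraically closed field of finite transcendence degree
$d\ge1$ over $\F_p$.
\begin{itemize}
\item[(i)] A dominant rational self-map over $K$ with a non-resonant periodic
point satisfies {\rm(A)}.
\item[(ii)] For all non-constant $g_1,\ldots,g_N\in K[z]$, the self-map
$g_1\times\cdots\times g_N$ of $\A^N$ satisfies {\rm(A)}, {\rm(B)} or {\rm(C)}.
\item[(iii)] The same holds on $(\PP^1)^N$ for non-constant
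$g_1,\ldots,g_N\in K(z)$, none of which is strictly postcritically finite.
\end{itemize}
In {\rm(ii)} and {\rm(iii)}, there is a dense orbit if and only if there is one
for the product of the radicial factors.
\end{thm}

\begin{proof}
Statement (i) is part of Theorem~\ref{thm:nonres}. In (iii), let $f_0$ be the
product of the radicial factors of $f=g_1\times\cdots\times g_N$. A dense orbit
of $f$ projects to one of $f_0$, and the converse is
Theorem~\ref{thm:product}.

Assume that $f$ satisfies neither (B) nor (C). Then neither does $f_0$. In
particular no factor is conjugate to $z\mapsto z+1$, which preserves $z^p-z$.
So, after conjugation, all factors of $f_0$ have the form $\lambda z$ or $z^q$,
and $f_0$ restricts to a dominant regular self-map of a torus. By the main
theorem of \cite{GS1}, every dominant regular self-map of a torus over $K$
satisfies (A), (B) or (C). Hence $f_0$ has a dense orbit, and so has $f$.

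Finally, (ii) follows from (iii). Indeed, polynomials fix $\infty$, so a dense
orbit in $(\PP^1)^N$ lies in $\A^N$.
\end{proof}

We end by comparing these results with characteristic $0$, and by saying what
they leave out.

\begin{rmk}\label{rmk:char0}
Over a $p$-adic field, a map close to the identity is the time one map of an
analytic vector field. The displacements $f^{p^k}(y)-y$ then have a single
limit direction. In characteristic $p$, \eqref{eq:frob} makes them follow the
successive $p$-th powers of a vector field, and these can span the tangent
space. This is why the terms of higher order play no role in (i). For
example, let $\lambda_1,\ldots,\lambda_N$ be distinct monic irreducible
polynomials in $\F_p[t]$. Then every polynomial map
$$(x_1,\ldots,x_N)\mapsto(\lambda_1x_1,\ldots,\lambda_Nx_N)
+(\text{terms of order}\ge2)$$
over $\overline{\F_p(t)}$ has a dense orbit over that field.
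\end{rmk}

\begin{rmk}\label{rmk:left}
In characteristic $0$, no factors need to be excluded in (iii) \cite{X1}. Our
proof uses the hypothesis only in Lemma~\ref{lem:crit}, whose conclusion fails
for strictly postcritically finite maps. These include the non-radicial
Latt\`es maps, and wildly ramified maps such as $z\mapsto z+tz^{-p}$. Products
involving such factors are covered here only when they fall under
Theorem~\ref{thm:product}(a).
\end{rmk}

\end{document}
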